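\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\SLO}{\mathsf{SLO}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\leng}{\operatorname{lh}}
\newcommand{\conc}{{}^\smallfrown{}}
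\newcommand{\Nbhd}{\boldsymbol{\mathrm{N}}}
\newcommand{\ob}{\mathrm{B}_{<}}
\newcommand{\cb}{\mathrm{B}_{\leq}}

\begin{document}

\title[A trichotomy for nonexpansive reducibility]{A trichotomy for nonexpansive reducibility on ultrametric Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all ultrametric Polish spaces by the behavior of nonexpansive reducibility on their Borel subsets. The hierarchy of degrees is either semi-well-ordered, or semi-linear and ill-founded, or contains a copy of $(\pow(\omega),\subseteq^*)$, and explicit conditions on the metric decide which case occurs. This completes the analysis of Motto Ros and of Motto Ros and Schlicht. On the Baire space we determine exactly which ultrametrics and Borel Wadge degrees admit a copy of $(\pow(\omega),\subseteq^*)$, and we find an ultrametric for which every analytic preorder embeds into every selfdual Wadge degree. Without the ultrametric inequality the trichotomy fails: the hierarchy can then be a well-quasi-order which is not semi-linear.
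\end{abstract}

\subjclass[2020]{Primary 03E15; Secondary 03E60, 54E40}
\keywords{Wadge reducibility, nonexpansive function, ultrametric Polish space, semi-linear ordering principle, analytic preorder}

\maketitle

\section{Introduction}

Our base theory is $\mathsf{ZF}+\mathsf{DC}(\mathbb{R})$. Let $\F$ be a set of functions from a space $X$ to itself which contains the identity and is closed under composition. For $A,B\subseteq X$ write
\[
A\leq_\F B \iff A=f^{-1}(B)\text{ for some } f\in\F .
\]
The quotient of this preorder is the \emph{$\F$-hierarchy}. It satisfies the \emph{semi-linear ordering principle} $\SLO$ if $A\leq_\F B$ or $X\setminus B\leq_\F A$ for all sets $A,B$ under consideration; in that case antichains have at most two elements. In the terminology of \cite{MR,MRS}, a hierarchy is \emph{very good} if it satisfies $\SLO$ and has no infinite descending chain, \emph{good} if it is a well-quasi-order, \emph{bad} if it has an infinite antichain, and \emph{very bad} if it has both an infinite antichain and an infinite descending chain.

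We are concerned with the set $\L(d)$ of nonexpansive functions of a complete separable metric space $(X,d)$. We write $\Lip(d)$ for the Lipschitz functions and $\W$ for the continuous ones. The closest earlier results are these.

\begin{enumerate}[(1)]
\item For the standard metric on the Baire space $\baire$, the nonexpansive hierarchy on Borel sets is very good (Wadge, Martin and Monk; see \cite{VW}).
\item Motto Ros \cite[Theorems 5.4 and 5.11]{MR} constructed two compatible complete ultrametrics $d_0,d_1$ on $\baire$ such that inclusion modulo finite sets, $(\pow(\omega),\subseteq^*)$, embeds into the $\L(d_0)$-, $\Lip(d_0)$- and $\L(d_1)$-degrees inside each selfdual Wadge degree.
\item Motto Ros and Schlicht \cite{MRS} studied arbitrary ultrametric Polish spaces, and settled the Lipschitz and the uniformly continuous case. For $\L(d)$ they gave two criteria involving the set $R(d)$ of nonzero distances. The hierarchy on Borel sets is very good if $R(d)$ is finite or a decreasing $\omega$-sequence converging to $0$. It is very bad if $R(d)$ contains an \emph{honest} increasing sequence (Definition~\ref{def:honest}).
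\end{enumerate}

Many spaces satisfy neither criterion in (3). Our main result (Theorem~\ref{th:main}) covers all of them. For every ultrametric Polish space, the $\L(d)$-hierarchy on Borel sets is
\begin{itemize}
\item very good, if $R(d)$ contains no strictly increasing sequence;
\item semi-linear and ill-founded, if $R(d)$ contains a strictly increasing sequence but no honest one;
\item very bad, and contains a copy of $(\pow(\omega),\subseteq^*)$, otherwise.
\end{itemize}
The last case is the one treated in \cite{MRS}, and the descending chain in the middle case is elementary. What is new is that these are the only obstructions to $\SLO$ and to well-foundedness. In particular, three pairwise incomparable Borel sets are enough to force a copy of $(\pow(\omega),\subseteq^*)$ among the clopen sets. Together with \cite{MRS}, this answers \cite[Question 5.1]{MR} completely for ultrametrics.

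Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:game} we characterize nonexpansive reducibility by a game of length $\omega$, whatever the order type of $R(d)$, and deduce $\SLO$ in the absence of honest sequences (Theorem~\ref{th:slo}). Section~\ref{sec:wf} characterizes well-foundedness (Theorem~\ref{th:wf}). In Section~\ref{sec:bad} we complete the trichotomy and find the exact range of validity of the embedding theorem (2) for nonexpansive reductions of Borel sets (Theorem~\ref{th:local} and Corollary~\ref{cor:local}). In Section~\ref{sec:glue} we show that, for a suitable ultrametric, $(\pow(\omega),\subseteq^*)$ can be replaced by an arbitrary analytic preorder (Theorem~\ref{th:universal}). There we also give complete compatible metrics on $\baire$ whose nonexpansive hierarchy on Borel sets is good but not very good (Theorem~\ref{th:good}). A natural reducibility with this behavior was asked for in \cite[Question 6.3]{MR}.

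\section{Definitions and preliminaries}\label{sec:def}

\subsection*{Basic notation}
We identify $n\in\omega$ with $\{0,\dots,n-1\}$, and write $\neg A$ for the complement of $A$ in the ambient space. The standard metric on $\baire$ is $\bar d(x,y)=2^{-n}$, where $n$ is least with $x(n)\neq y(n)$, and $\N=(\baire,\bar d)$. Concatenation is denoted by $s\conc x$, the sequence of $k$ zeros by $0^{(k)}$, and the set of infinite extensions of $s$ by $\Nbhd_s$. For subsets of $\baire$ put
\[
s\conc A=\{s\conc x\mid x\in A\},\qquad \bigoplus_n A_n=\bigcup_n n\conc A_n,\qquad A_{\lfloor n\rfloor}=\{x\mid n\conc x\in A\}.
\]
The Wadge degree of $A$ is denoted by $[A]_\W$, and $A$ is \emph{$\W$-selfdual} if $A\leq_\W\neg A$. Such an $A$ is neither empty nor the whole space.

\subsection*{Ultrametric spaces}
An \emph{ultrametric Polish space} is a nonempty separable space with a complete ultrametric. We use the letter $d$ for the metrics of different spaces when no confusion can arise. For $r>0$, the open and the closed ball of radius $r$ around $x$ are $\ob(x,r)$ and $\cb(x,r)$. Balls are clopen, each point of a ball is a center of it, and two balls are either nested or disjoint. If $U$ is a ball, then
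\begin{equation}\label{eq:ball}
x,x'\in U\text{ and } y\notin U\quad\Longrightarrow\quad d(x,x')<d(x,y)=d(x',y).
\end{equation}
The set $R(d)=\{d(x,y)\mid x\neq y\}$ is countable, because all its elements are realized in any dense set.

\subsection*{Reductions between different spaces}
For $A\subseteq X$ and $B\subseteq Y$ we write $(X,A)\leq_\L(Y,B)$ if $A=f^{-1}(B)$ for some $f\colon X\to Y$ which is nonexpansive, that is, $d(f(x),f(x'))\leq d(x,x')$ for all $x,x'$. The strict part of this relation is $<_\L$, and $\leq_\Lip$ is defined in the same way from Lipschitz functions.

\begin{lemma}\label{lem:gap}
Let $X,Y$ be ultrametric spaces, and let $A\subseteq X$ be a (possibly empty) union of open balls of radius at least $r$. If $B\subseteq Y$ and there are $b\in B$, $b'\notin B$ with $d(b,b')<r$, then $(X,A)<_\L(Y,B)$.
\end{lemma}

\begin{proof}
Points of $A$ have distance at least $r$ from points of $\neg A$. So the function sending $A$ to $b$ and $\neg A$ to $b'$ is nonexpansive, while no nonexpansive function sends $b$ into $A$ and $b'$ into $\neg A$.
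\end{proof}

We shall also use that no contraction of $\N$ reduces a set to its complement, since a contraction has a fixed point.

\subsection*{Honest sequences}

\begin{definition}[\cite{MRS}]\label{def:honest}
An \emph{honest increasing sequence} of $(X,d)$ is a strictly increasing sequence $\langle r_n\mid n\in\omega\rangle$ in $R(d)$ for which there are $x_n,y_n\in X$ such that
\begin{enumerate}[(i)]
\item $d(x_n,x_m)=r_{\max\{n,m\}}$ whenever $n\neq m$;
\item $r_0>d(x_0,y_0)>d(x_1,y_1)>\cdots$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:perfect}
For an ultrametric Polish space $X$ without isolated points, the following are equivalent:
\begin{enumerate}[(1)]
\item $X$ has an honest increasing sequence;
\item there are $c,x_n\in X$ with $0<d(c,x_0)<d(c,x_1)<\cdots$;
\item there are balls $U_0\subsetneq U_1\subsetneq\cdots$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
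Given (1), take $c=x_0$ and shift the indices to get (2). Given (2), the numbers $r_n=d(c,x_n)$ satisfy (i), and points $y_n$ as in (ii) exist because no $x_n$ is isolated. Moreover, the balls $\cb(c,r_n)$ witness (3). Given (3), any $c\in U_0$ and $x_n\in U_{n+1}\setminus U_n$ witness (2), by \eqref{eq:ball}.
\end{proof}

\section{Games and semi-linearity}\label{sec:game}

Wadge's Lipschitz game has one round for each distance, in decreasing order. This is not possible for a general $R(d)$, so we let the first player choose the distances to be visited.

Fix ultrametric Polish spaces $X,Y$ and countable dense sets $P\subseteq X$ and $Q\subseteq Y$, each with an enumeration. Let $\Delta$ be the countable set consisting of the nonzero distances of $X$ and the numbers $2^{-n}$.

\begin{definition}
Let $A\subseteq X$ and $B\subseteq Y$. In round $n$ of the game $G(A,B)$, player $\pI$ plays $x_n\in P$, then $\pII$ plays $y_n\in Q$, and then $\pI$ plays $t_n\in\Delta$. The rules are
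\[
t_n\geq 2^{-n},\qquad t_{n+1}\leq t_n,\qquad d(x_n,x_{n+1})\leq t_n,\qquad d(y_n,y_{n+1})\leq t_n .
\]
Player $\pI$ wins if $t_n\to0$ and
\[
\lim_n x_n\in A\iff\lim_n y_n\notin B .
\]
Otherwise $\pII$ wins.
\end{definition}

A legal move is always available. If $t_n\to 0$, then the two limits exist and lie in $\cb(x_n,t_n)$ and $\cb(y_n,t_n)$, respectively, for every $n$. The runs with $t_n\to0$ form a $G_\delta$ set on which the limits depend continuously on the run. Hence $G(A,B)$ is determined when $A$ and $B$ are Borel, by Martin's theorem \cite[Theorem 20.5]{Ke}.

\begin{proposition}\label{prop:II}
Player $\pII$ has a winning strategy in $G(A,B)$ if and only if $(X,A)\leq_\L(Y,B)$.
\end{proposition}

\begin{proof}
If $f$ is a nonexpansive reduction, $\pII$ plays the first $y_n\in Q$ with $d(y_n,f(x_n))\leq2^{-n}$. This is legal because $t_n\geq2^{-n}$, and it wins because $\lim y_n=f(\lim x_n)$ whenever $t_n\to 0$.

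Conversely, let $\tau$ be winning for $\pII$. To $x\in X$ associate the following moves of $\pI$. The point $x_0$ is the first element of $P$,
\[
t_n=\max\{d(x,x_n),2^{-n}\},
\]
and $x_{n+1}$ is the first element of $P\cap\ob(x,t_n)$. These moves are legal, and $t_{n+1}<t_n$.

Suppose that $t=\inf_n t_n>0$, and pick $p\in P\cap\ob(x,t)$. No $x_n$ is enumerated after $p$, so $d(x,x_n)$ takes finitely many values. This is impossible, since $d(x,x_n)=t_n$ for large $n$. Thus $t_n\to0$ and $x_n\to x$. Let $y_n$ be the replies of $\tau$, and set $f(x)=\lim y_n$. Then $A=f^{-1}(B)$.

Let $x'\neq x$, put $r=d(x,x')$, and use primes for the run associated to $x'$. Whenever $x_m=x'_m$, the ultrametric inequality gives
\[
\max\{t_m,r\}=\max\{t'_m,r\}.
\]
If moreover $t_m>r$, then $t'_m=t_m$ and $\ob(x,t_m)=\ob(x',t_m)$, so $x_{m+1}=x'_{m+1}$. Let $n$ be least with $t_n\leq r$. By induction the two runs agree up to and including $y_n$, and $t'_n\leq r$. So $f(x)$ and $f(x')$ both lie in $\cb(y_n,r)$, and $d(f(x),f(x'))\leq r$.
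\end{proof}

It is harder to extract a function from a strategy for $\pI$, because the radii played by the strategy depend on the moves of $\pII$. The corresponding balls cover $Y$, but they need not be contained in maximal ones. The next lemma deals with this difficulty.

\begin{lemma}\label{lem:retract}
Assume that $Y$ has no honest increasing sequence. Let $B\subseteq Y$, let $\mathcal C$ be a nonempty countable chain of balls of $Y$, and let $K=\bigcup\mathcal C$. Then there is a finite $F\subseteq K$ with the following property. For every finite $E\subseteq K$ there are $U\in\mathcal C$ with $E\cup F\subseteq U$ and a nonexpansive $\rho\colon K\to U$ such that
\begin{enumerate}[(a)]
\item $\rho$ is the identity on $U$, and $\rho(K\setminus U)\subseteq F$;
\item $y\in B\iff\rho(y)\in B$ for all $y\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ball}, a function $K\to U$ which is the identity on $U$ is nonexpansive as soon as it is nonexpansive on $K\setminus U$. So if $K\subseteq B$ or $K\subseteq\neg B$, we can take for $F$ any singleton and let $\rho$ be constant on $K\setminus U$.

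Otherwise, call $(a,b)$ a \emph{mixed pair} if $a\in K\cap B$ and $b\in K\setminus B$.

\begin{claim}
There are $U^*\in\mathcal C$ and a mixed pair $(a,b)$ of points of $U^*$ such that $d(a',b')\geq d(a,b)$ for every mixed pair $(a',b')$ of points of $K\setminus U^*$.
\end{claim}

\begin{proof}[Proof of the Claim]
If not, we can recursively choose $U_n\in\mathcal C$ and mixed pairs $(a_n,b_n)$ of points of $U_n$ such that $a_{n+1}\notin U_n$ and $d(a_{n+1},b_{n+1})<d(a_n,b_n)$. As $\mathcal C$ is a chain, $U_n\subsetneq U_{n+1}$. Put $r_n=d(a_0,a_{n+1})$. Applying \eqref{eq:ball} to $U_n$ we get $r_m<r_n=d(a_{m+1},a_{n+1})$ for $m<n$, and applying it to $U_0$ we get $d(a_1,b_1)<d(a_0,b_0)<r_0$. So the points $a_{n+1},b_{n+1}$ witness that $\langle r_n\mid n\in\omega\rangle$ is honest, a contradiction.
\end{proof}

Let $F=\{a,b\}$. Given $E$, take $U\in\mathcal C$ containing $U^*\cup E$. Let $\rho$ fix $U$, and send a point of $K\setminus U$ to $a$ if it is in $B$ and to $b$ otherwise. By the Claim, $\rho$ is nonexpansive on $K\setminus U$.
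\end{proof}

The function we obtain has two additional properties, which will be needed in Section~\ref{sec:wf}.

\begin{definition}
A function $g\colon Y\to X$ is \emph{tight} if
\begin{enumerate}
\item[(T1)] $d(g(y),g(y'))<d(y,y')$ for all distinct $y,y'\in Y$;
\item[(T2)] whenever $u_k\in Y$ and $r_0\geq r_1\geq\dots\geq0$ satisfy $d(u_k,u_l)\leq r_k$ for all $k\leq l$, there is $v\in X$ with $d(v,g(u_k))\leq r_k$ for all $k$.
\end{enumerate}
\end{definition}

Condition (T2) does not follow from the completeness of $X$, since the $r_k$ need not tend to $0$.

\begin{proposition}\label{prop:I}
Assume that $Y$ has no honest increasing sequence. If $\pI$ has a winning strategy in $G(A,B)$, then $\neg B=g^{-1}(A)$ for some tight $g\colon Y\to X$.
\end{proposition}

\begin{proof}
Let $\sigma$ be winning for $\pI$. By a \emph{position} we mean a partial run $p$, consistent with $\sigma$, whose last move is some $x_n$. Put $V_p=Y$ if $n=0$, and $V_p=\cb(y_{n-1},t_{n-1})$ otherwise. The legal moves of $\pII$ at $p$ are the points $q\in Q\cap V_p$. Let $p*q$ be the position reached when $\pII$ plays $q$ and $\sigma$ answers with $t_n$ and $x_{n+1}$.

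The balls $V_{p*q}$, for $q\in Q\cap V_p$, are contained in $V_p$. They cover $V_p$, because their centers are dense and their radii are at least $2^{-n}$. Those containing a given point of $V_p$ form a chain, and we call the union of such a chain a \emph{component} of $p$. If two components meet, then the two chains have a common member, and so they have the same union. Thus the components of $p$ partition $V_p$.

For each position $p$ and each component $K$ of $p$, fix such a chain with union $K$, and a finite set $F(p,K)$ given by Lemma~\ref{lem:retract}. For each finite set $E\subseteq K$ contained in the union of all the sets $F(p',K')$, fix also a move $q$ and a function $\rho\colon K\to V_{p*q}$ as in that lemma. Only countably many choices are involved.

Given $y\in Y$, we define positions $p_n$, points $z_n\in V_{p_n}$, and finite sets $E_n$ of points which may no longer be moved. Let $p_0$ consist of the first move of $\sigma$, and let $z_0=y$ and $E_0=\emptyset$. At step $n$, let $K_n=K_n(y)$ be the component of $p_n$ containing $z_n$. Let $y_n$ and $\rho_n$ be the move and the function fixed for $p_n$, $K_n$ and $E_n\cap K_n$, and put
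\[
p_{n+1}=p_n*y_n,\qquad z_{n+1}=\rho_n(z_n),\qquad E_{n+1}=E_n\cup F(p_n,K_n).
\]
Note that $\rho_n$, $p_{n+1}$ and $E_{n+1}$ depend only on $K_0,\dots,K_n$. The positions $p_n$ form a run consistent with $\sigma$. So $t_n\to0$, and we can set $g(y)=\lim x_n$.

\begin{claim}
$\neg B=g^{-1}(A)$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $z_{n+1}\neq z_n$, then $z_{n+1}\in E_{n+1}$. If $z_m\in E_m$, then $\rho_m$ fixes $z_m$, so $z_{m+1}=z_m\in E_{m+1}$. Hence the sequence of the $z_n$ changes value at most once. Let $z$ be its final value. By Lemma~\ref{lem:retract}(b), $z\in B\iff y\in B$. Since $d(z_{n+1},y_n)\leq t_n$, we have $\lim y_n=z$. As $\sigma$ is winning, $g(y)\in A\iff z\notin B$.
\end{proof}

\begin{claim}\label{cl:split}
Suppose that $n$ is least with $K_n(y)\neq K_n(y')$, and let $x_n$ be the last move of the common position $p_n$. Then $d(g(y),x_n)<d(y,y')$.
\end{claim}

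\begin{proof}[Proof of the Claim]
Use primes for the objects associated to $y'$. The points $z_n$ and $z'_n$ are obtained from $y$ and $y'$ by the same nonexpansive functions, so $d(z_n,z'_n)\leq d(y,y')$. Some ball in the chain fixed for $K_n$ contains both $z_n$ and $V_{p_{n+1}}=\cb(y_n,t_n)$. This ball omits $z'_n$, so $d(z_n,z'_n)=d(y_n,z'_n)>t_n$ by \eqref{eq:ball}. Therefore $d(g(y),x_n)\leq t_n<d(y,y')$.
\end{proof}

If $K_n(y)=K_n(y')$ for all $n$, then $g(y)=g(y')$. Otherwise Claim~\ref{cl:split} applies to both $y$ and $y'$. This proves (T1).

Let $u_k,r_k$ be as in (T2). Suppose first that, for each $n$, the sequence $\langle K_n(u_k)\mid k\in\omega\rangle$ is eventually constant. The eventual values determine a run consistent with $\sigma$, in which therefore $t_n\to0$. For each $n$, almost all $g(u_k)$ lie in the ball $\cb(x_n,t_n)$ of this run. So $v=\lim_l g(u_l)$ exists, and $d(v,g(u_k))\leq r_k$ by (T1).

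Otherwise, let $n$ be least such that $K_n(u_k)$ is not eventually constant. Choose $k_0$ so that $K_0(u_k),\dots,K_{n-1}(u_k)$ do not depend on $k\geq k_0$, and let $v$ be the last move of the resulting position $p_n$. For every $k\geq k_0$ there is $l>k$ with $K_n(u_l)\neq K_n(u_k)$. Claim~\ref{cl:split} then gives $d(g(u_k),v)<d(u_k,u_l)\leq r_k$. For $k<k_0$ we have $d(g(u_k),v)\leq\max\{d(u_k,u_{k_0}),r_{k_0}\}\leq r_k$. This proves (T2).
\end{proof}

Combining Propositions~\ref{prop:II} and~\ref{prop:I} with Borel determinacy, we obtain a form of Wadge's lemma.

\begin{theorem}\label{th:slo}
Let $X,Y$ be ultrametric Polish spaces, and assume that $Y$ has no honest increasing sequence. For all Borel $A\subseteq X$ and $B\subseteq Y$, either $(X,A)\leq_\L(Y,B)$, or $\neg B=g^{-1}(A)$ for some tight $g\colon Y\to X$. In particular, nonexpansive reducibility on the Borel subsets of $Y$ satisfies $\SLO$.
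\end{theorem}

\section{Well-foundedness}\label{sec:wf}

The Martin--Monk proof of well-foundedness composes infinitely many strategies. We replace this step by a fixed point argument. It is modeled on Priess-Crampe's theorem for spherically complete spaces \cite{PC}, with (T2) in place of spherical completeness.

\begin{lemma}\label{lem:fix}
Let $(X,d)$ be an ultrametric Polish space such that $R(d)$ contains no strictly increasing sequence, and let $g_n\colon X\to X$ be tight for $n\in\omega$. Then there is exactly one $u\in\pre{\omega}{X}$ with $u(n)=g_n(u(n+1))$ for all $n$.
\end{lemma}

\begin{proof}
Every nonempty subset of $R(d)\cup\{0\}$ has a maximum, so
\[
D(u,v)=\max_n d(u(n),v(n))
\]
defines an ultrametric on $\pre{\omega}{X}$. Put $(\Phi u)(n)=g_n(u(n+1))$. Since the maximum is attained, (T1) gives $D(\Phi u,\Phi v)<D(u,v)$ for $u\neq v$. Let $\delta(u)=D(u,\Phi u)$. From $D(u,v)\leq\max\{\delta(u),D(\Phi u,\Phi v),\delta(v)\}$ we get
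\begin{equation}\label{eq:delta}
D(u,v)\leq\max\{\delta(u),\delta(v)\}.
\end{equation}
In particular, $\Phi$ has at most one fixed point.

Choose $u_k$ so that $r_k=\delta(u_k)$ is nonincreasing and converges to $\inf\delta$. By \eqref{eq:delta}, $D(u_k,u_l)\leq r_k$ for $k\leq l$. For each $n$, apply (T2) to $g_n$ and the points $u_k(n+1)$. This yields $v\in\pre{\omega}{X}$ with $D(v,\Phi u_k)\leq r_k$ for all $k$. Then $D(v,u_k)\leq r_k$, hence $D(\Phi v,\Phi u_k)\leq r_k$, and hence $\delta(v)\leq r_k$. So $\delta$ attains its minimum at $v$. If $\Phi v\neq v$, then $\delta(\Phi v)<\delta(v)$, which is impossible.
\end{proof}

\begin{theorem}\label{th:wf}
For an ultrametric Polish space $(X,d)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $R(d)$ contains no strictly increasing sequence;
\item there is no infinite $<_{\L(d)}$-descending chain of Borel sets;
\item there is no infinite $<_{\L(d)}$-descending chain of clopen sets.
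\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). If $r_n=d(a_n,b_n)>0$ is strictly increasing, then the sets $\ob(a_n,r_n)$ form a descending chain by Lemma~\ref{lem:gap}. So (3) implies (1).

Assume (1), and suppose that $A_{n+1}<_{\L(d)}A_n$ for all $n$, with $A_n$ Borel. Then $A_n$ does not reduce to $\neg A_{n+1}$ either: otherwise $A_{n+1}$ would reduce to, and so be equivalent to, its complement, and $A_n$ would reduce to $A_{n+1}$. By Theorem~\ref{th:slo} there are tight functions $g^0_n,g^1_n$ with
\[
(g^0_n)^{-1}(A_n)=A_{n+1},\qquad (g^1_n)^{-1}(A_n)=\neg A_{n+1}.
\]
For $\alpha\in\pre{\omega}{2}$, let $u_\alpha$ be the unique solution of $u(n)=g_n^{\alpha(n)}(u(n+1))$. The function $\alpha\mapsto u_\alpha$ has closed graph for the product topology, so it is Borel \cite[Theorem 14.12]{Ke}. Thus $Z=\{\alpha\mid u_\alpha(0)\in A_0\}$ has the Baire property.

Suppose that $\alpha$ and $\beta$ differ exactly at $n$. Uniqueness, applied to the functions with index above $n$, gives $u_\alpha(n+1)=u_\beta(n+1)$. So exactly one of $u_\alpha(n),u_\beta(n)$ lies in $A_n$. By downward induction, exactly one of $\alpha,\beta$ lies in $Z$.

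Now $Z$ or its complement is comeager in the set of extensions of some finite binary sequence $s$. Changing the digit at $\leng(s)$ is a homeomorphism of this set which exchanges $Z$ and its complement. This contradicts the Baire category theorem.
\end{proof}

\section{Very bad hierarchies and the trichotomy}\label{sec:bad}

The next lemma isolates the mechanism behind the embeddings of \cite{MR,MRS}: sets of increasing complexity are placed at increasing distances from a point.

\begin{lemma}\label{lem:embed}
Let $(X,d)$ be an ultrametric Polish space, $c\in X$, and $0<r_0<r_1<\cdots$. For each $n$, let $D_n$ be a ball whose points have distance $r_n$ from $c$, and let $\emptyset\neq E_n\subsetneq D_n$. Put $E[S]=\bigcup_{n\in S}E_n$, and assume that
\begin{equation}\label{eq:jump}
(X,E[S])<_\L(D_n,E_n)\qquad\text{for all $n\in\omega$ and $S\subseteq n$.}
\end{equation}
Then for all infinite $S,T\subseteq\omega$,
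\[
S\subseteq^*T\iff E[S]\leq_{\L(d)}E[T].
\]
If moreover $r_{n+1}/r_n\to\infty$ and $(D_n,E_n)\nleq_\Lip(X,E[S])$ for all $n$ and $S\subseteq n$, then the same equivalence holds for $\Lip(d)$.
\end{lemma}

\begin{proof}
Let $S\subseteq^*T$, and choose $N\in S$ with $S\setminus N\subseteq T$. The ball $U=\ob(c,r_N)$ contains $D_n$ for $n<N$ and is disjoint from the other $D_n$. Define $f$ as follows. On $U$, it is the restriction of a nonexpansive reduction of $(X,E[S\cap N])$ to $(D_N,E_N)$. On each $D_n$ with $n>N$ and $n\in T\setminus S$, it is constant with value in $D_n\setminus E_n$. On the rest of $X$, it is the identity.

Then $E[S]=f^{-1}(E[T])$, and $f$ is nonexpansive on each of these pieces. If $x$ and $y$ lie in different pieces, then $d(x,f(x))\leq d(x,y)$. Indeed, for $x\in U$ we have $d(x,f(x))=r_N\leq d(x,y)$, and for the pieces $D_n$ we use \eqref{eq:ball}. By symmetry and the ultrametric inequality, $d(f(x),f(y))\leq d(x,y)$.

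Conversely, let $f$ be a nonexpansive reduction of $E[S]$ to $E[T]$. Pick $a\in E[S]$, say $a\in D_m$ and $f(a)\in D_{m'}$. For $n\geq m,m'$ and $x\in D_n$,
\[
d(c,f(x))\leq\max\{d(c,f(a)),d(a,x)\}\leq r_n<r_{n+1}.
\]
If such an $n$ were in $S\setminus T$, then $f\restriction D_n$ would reduce $E_n$ to $E[T\cap n]$, contrary to \eqref{eq:jump}. So $S\subseteq^*T$.

Under the additional assumptions, let $f$ be a reduction with Lipschitz constant $L$. For large $n$ and $x\in D_n$ we have $d(c,f(x))\leq\max\{d(c,f(c)),Lr_n\}<r_{n+1}$, and we conclude in the same way.
\end{proof}

The restriction to infinite sets is harmless: $S\mapsto\{2n\mid n\in\omega\}\cup\{2n+1\mid n\in S\}$ embeds $(\pow(\omega),\subseteq^*)$ into them.

\begin{theorem}\label{th:main}
Let $(X,d)$ be an ultrametric Polish space, and consider the $\L(d)$-hierarchy on the Borel subsets of $X$.
\begin{enumerate}[(1)]
\item If $R(d)$ contains no strictly increasing sequence, the hierarchy is very good.
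\item If $R(d)$ contains a strictly increasing sequence but no honest one, the hierarchy satisfies $\SLO$ and has an infinite descending chain of clopen sets.
\item If $R(d)$ contains an honest increasing sequence, then $(\pow(\omega),\subseteq^*)$ embeds into the degrees of clopen sets, so the hierarchy is very bad.
\end{enumerate}
In particular, the hierarchy is very good whenever it is good, and very bad whenever $\SLO$ fails.
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorems~\ref{th:slo} and~\ref{th:wf}. For (3), which is due to \cite{MRS}, let $r_n,x_n,y_n$ be as in Definition~\ref{def:honest}. Apply Lemma~\ref{lem:embed} to $c=x_0$, the distances $r_{n+1}$, and
\[
D_n=\ob(x_{n+1},r_{n+1}),\qquad E_n=\ob\bigl(x_{n+1},d(x_{n+1},y_{n+1})\bigr).
\]
We have $y_{n+1}\in D_n\setminus E_n$, and \eqref{eq:jump} holds by Lemma~\ref{lem:gap}.
\end{proof}

\begin{remark}
Borelness was used only for the determinacy of $G(A,B)$ and for the Baire property of $Z$. So under the Axiom of Determinacy, Theorem~\ref{th:main} holds for the hierarchy of all subsets of $X$.
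\end{remark}

\begin{remark}
All three cases occur on $\baire$. The metric $\bar d$ falls under (1), and the metrics $d_0,d_1$ of \cite{MR} fall under (3). For (2), let $d(x,y)=1$ if $x(0)\neq y(0)$, and $d(x,y)=(2-2^{-x(0)})\,\bar d(x,y)$ otherwise. Then $R(d)$ contains all the numbers $1-2^{-n-1}$, but condition (2) of Lemma~\ref{lem:perfect} fails.
\end{remark}

We now locate the bad behavior inside the Wadge hierarchy. For the rest of this section, $d$ is a compatible complete ultrametric on $\baire$, and $X=(\baire,d)$. We use two ways of comparing $X$ with $\N$.

First, by \cite[Lemma 3.5]{MRS} there is a nonexpansive $i\colon X\to\N$ which is a homeomorphism onto a closed set. Nonempty closed subsets of $\N$ are retracts \cite[Proposition 2.8]{Ke}, so there is a continuous $\pi\colon\N\to X$ such that $\pi\circ i$ is the identity.

Second, every nonempty clopen subset of $X$ can be partitioned into infinitely many nonempty clopen sets of diameter below any given positive bound. Starting from a nonempty clopen $D\subseteq X$ and iterating, we get by completeness a homeomorphism $j_D\colon\N\to D$ such that $j_D(\Nbhd_s)$ has diameter at most $2^{-\leng(s)}$ for all $s\neq\emptyset$. It is nonexpansive on each $\Nbhd_{\langle k\rangle}$, and on all of $\N$ if $D$ has diameter at most $1$.

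\begin{theorem}\label{th:local}
Assume that $X=(\baire,d)$ contains a strictly increasing sequence of balls, and let $A\subseteq\baire$ be $\W$-selfdual. Then there is $\psi\colon\pow(\omega)\to[A]_\W$ such that
\[
S\subseteq^*T\iff\psi(S)\leq_{\L(d)}\psi(T).
\]
If $d$ is unbounded, $\psi$ can be chosen so that these conditions are also equivalent to $\psi(S)\leq_{\Lip(d)}\psi(T)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perfect}, pick $c$ and $x_n$ such that $r_n=d(c,x_n)$ is positive and strictly increasing. If $d$ is unbounded, arrange that $r_{n+1}/r_n\to\infty$. Let $D_n=\ob(x_n,\min\{r_n,1\})$. We construct $E_n\subseteq D_n$ with $E_n\equiv_\W A$ by recursion.

At step $n$, we have $E[S]\leq_\W A$ for all $S\subseteq n$. Let $H=\bigoplus_kH_k$, where the $H_k$ list, with repetitions, the set $A$ and the sets $\pi^{-1}(E[S])$ and $\neg\pi^{-1}(E[S])$ for $S\subseteq n$. Since $A$ is selfdual, $H\equiv_\W A$. For $S\subseteq n$, functions of the form $x\mapsto k\conc i(x)$ witness
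\[
(X,E[S])\leq_\L(\N,H)\qquad\text{and}\qquad(X,E[S])\leq_\L(\N,\neg H).
\]
Following \cite{MR}, let $H'=\bigoplus_k0^{(k)}\conc H$, so that $H'\equiv_\W A$. For every $k$, the function $x\mapsto k\conc0^{(k)}\conc x$ reduces $H$ to $H'$ with Lipschitz constant $2^{-k-1}$. Therefore $(\N,H')\nleq_\Lip(\N,\neg H)$, as otherwise a contraction would reduce $H$ to $\neg H$.

Put $E_n=j_{D_n}(H')$. Then $\emptyset\neq E_n\subsetneq D_n$, $E_n\equiv_\W A$, and $(\N,H')\leq_\L(D_n,E_n)$. It follows that for all $S\subseteq n$,
\[
(X,E[S])\leq_\L(D_n,E_n)\qquad\text{and}\qquad(D_n,E_n)\nleq_\Lip(X,E[S]).
\]

Distinct $D_n$ are at distance at least $r_0$ from each other, so their union is clopen. Hence $E[S]\equiv_\W A$ for every nonempty $S\subseteq\omega$. Now apply Lemma~\ref{lem:embed}.
\end{proof}

For Borel sets, both hypotheses of Theorem~\ref{th:local} are necessary.

\begin{corollary}\label{cor:local}
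Let $d$ be a compatible complete ultrametric on $\baire$, and let $A\subseteq\baire$ be Borel. Then $(\pow(\omega),\subseteq^*)$ embeds into $([A]_\W,\leq_{\L(d)})$ if and only if $A$ is $\W$-selfdual and there is a strictly increasing sequence of $d$-balls.
\end{corollary}

\begin{proof}
By Theorems~\ref{th:local} and~\ref{th:slo} and Lemma~\ref{lem:perfect}, it is enough to show that a nonselfdual $[A]_\W$ is a single $\L(d)$-degree. Let $B,C\in[A]_\W$, and put $B'=\pi^{-1}(B)$ and $C'=j_X^{-1}(C)$. Then $(\N,\neg C')\nleq_\L(\N,B')$, because $\neg C\nleq_\W B$. By Theorem~\ref{th:slo} there is a tight $g\colon\N\to\N$ with $B'=g^{-1}(C')$. By (T1), the range of $g$ is contained in a single $\Nbhd_{\langle k\rangle}$. So $j_X\circ g\circ i$ belongs to $\L(d)$, and it reduces $B$ to $C$.
\end{proof}

\section{Gluing copies of the Baire space}\label{sec:glue}

Let $(M,e)$ be a countably infinite metric space with nonzero distances in $[1,2]$. Identify $M$ with $\omega$, and define on $\baire$
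\[
d_e(x,y)=\begin{cases}\bar d(x,y)&\text{if }x(0)=y(0),\\ e(x(0),y(0))&\text{otherwise.}\end{cases}
\]
This is a complete compatible metric with $\bar d\leq d_e\leq2\bar d$, and it is an ultrametric if $e$ is. The metric $d_1$ of \cite{MR} has this form. A function is in $\L(d_e)$ exactly when it has the form $m\conc x\mapsto h(m)\conc f_m(x)$ with $h\in\L(e)$ and all $f_m\in\L(\bar d)$. Hence
\begin{equation}\label{eq:glue}
B\leq_{\L(d_e)}C\iff\exists h\in\L(e)\ \forall m\in M\ \bigl(B_{\lfloor m\rfloor}\leq_{\L(\bar d)}C_{\lfloor h(m)\rfloor}\bigr).
\end{equation}
For $\lambda,\mu\colon M\to\omega$, write $\lambda\preceq\mu$ if there is $h\in\L(e)$ with $\lambda(m)\leq\mu(h(m))$ for all $m$.

\begin{lemma}\label{lem:label}
Let $A$ be $\W$-selfdual. There are sets $A_k\in[A]_\W$, for $k\in\omega$, such that the sets $A^\lambda=\bigoplus_mA_{\lambda(m)}\in[A]_\W$ satisfy
\[
A^\lambda\leq_{\L(d_e)}A^\mu\iff\lambda\preceq\mu .
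\]
\end{lemma}

\begin{proof}
Let $H=\bigoplus_nH_n$, where $H_n$ is $A$ for even $n$ and $\neg A$ for odd $n$. Then $H\equiv_\W A$ and $H\leq_{\L(\bar d)}\neg H$. Put $A_k=0^{(k)}\conc H$. Clearly $A_k\leq_{\L(\bar d)}A_{k+1}$. Moreover, $H$ reduces to $A_{k+1}$ with Lipschitz constant $2^{-k-1}$, and $A_k$ reduces to $H$ with constant $2^k$. So $A_{k+1}\nleq_{\L(\bar d)}A_k$, since otherwise a contraction would reduce $H$ to $\neg H$. Now use \eqref{eq:glue}.
\end{proof}

For a tree $T$ on $2\times\omega$ and $s\in\pre{<\omega}{\omega}$, let $T(s)=\{u\mid(u,s)\in T\}$. Write $S\leq_{\max}T$ if there is a monotone, length-preserving $\varphi\colon\pre{<\omega}{\omega}\to\pre{<\omega}{\omega}$ with $S(s)\subseteq T(\varphi(s))$ for all $s$. Louveau and Rosendal \cite[Theorem 2.5]{LR} proved that for every analytic preorder $\trianglelefteq$ on a Polish space $Z$ there is a Borel function $z\mapsto T_z$ such that $z\trianglelefteq z'\iff T_z\leq_{\max}T_{z'}$.

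\begin{theorem}\label{th:universal}
There is a complete ultrametric $d$ on $\baire$, with $\bar d\leq d\leq2\bar d$, which has the following property. For every $\W$-selfdual $A$ and every analytic preorder $\trianglelefteq$ on a Polish space $Z$, there is $\psi\colon Z\to[A]_\W$ such that
\[
z\trianglelefteq z'\iff\psi(z)\leq_{\L(d)}\psi(z').
\]
If $A$ is Borel, then so is $\{(z,x)\mid x\in\psi(z)\}$.
\end{theorem}

\begin{proof}
Let $M=\pre{<\omega}{\omega}\times\omega$, and let $s\wedge s'$ be the longest common initial segment of $s$ and $s'$. For distinct points of $M$ put
\[
e\bigl((s,n),(s',n')\bigr)=\begin{cases}\frac32-2^{-\max\{n,n'\}}&\text{if }s=s',\\[2pt] \frac32+2^{-\leng(s\wedge s')-1}&\text{if }s\neq s'.\end{cases}
\]
This is an ultrametric with nonzero values in $[1,2]$. Let $d=d_e$.

Let $J$ be the disjoint union of $\pre{<\omega}{2}$ and $\omega$, and fix $\gamma\colon\omega\to J$ taking every value infinitely often. For a tree $T$ on $2\times\omega$ put $T^+(s)=T(s)\cup\{\leng(s)\}\subseteq J$, and
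\[
\lambda_T(s,n)=\begin{cases}n&\text{if }\gamma(n)\in T^+(s),\\0&\text{otherwise.}\end{cases}
\]
We show that $S\leq_{\max}T\iff\lambda_S\preceq\lambda_T$. By Lemma~\ref{lem:label}, the function $\psi(z)=A^{\lambda_{T_z}}$ is then as required.

If $\varphi$ witnesses $S\leq_{\max}T$, then $h(s,n)=(\varphi(s),n)$ is nonexpansive and witnesses $\lambda_S\preceq\lambda_T$.

Conversely, let $h$ witness $\lambda_S\preceq\lambda_T$. Two points of $M$ have the same first coordinate exactly when their distance is below $\frac32$. So we can write $h(s,n)=(\varphi(s),k_s(n))$. Fix $s$ and $a\in S^+(s)$, and choose $n>k_s(0)$ with $\gamma(n)=a$. Then $k_s(n)\leq n$, since otherwise $h$ would increase the distance between $(s,0)$ and $(s,n)$. On the other hand,
\[
0<n=\lambda_S(s,n)\leq\lambda_T(\varphi(s),k_s(n))\leq k_s(n).
\]
So $k_s(n)=n$ and $a=\gamma(n)\in T^+(\varphi(s))$.

Thus $S^+(s)\subseteq T^+(\varphi(s))$ for all $s$. This means that $\varphi$ preserves lengths and that $S(s)\subseteq T(\varphi(s))$. Finally, let $s\subsetneq s'$. Then $\varphi(s)\neq\varphi(s')$, and since $h$ is nonexpansive,
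\[
\leng(\varphi(s)\wedge\varphi(s'))\geq\leng(s)=\leng(\varphi(s)).
\]
Hence $\varphi(s)\subseteq\varphi(s')$, and $\varphi$ witnesses $S\leq_{\max}T$.
\end{proof}

\begin{remark}
Theorem~\ref{th:universal} applies to the Wadge degree of the nontrivial clopen sets, and there it is optimal. Suppose that $\psi$ has clopen values and that $\{(z,x)\mid x\in\psi(z)\}$ is Borel. Let $P$ be countable and dense. Then $\psi(z)\leq_{\L(d)}\psi(z')$ holds exactly when some nonexpansive $f\colon P\to\baire$ satisfies $p\in\psi(z)\iff f(p)\in\psi(z')$ for all $p\in P$. This relation is analytic, whatever the compatible complete metric $d$.
\end{remark}

Our last result shows that Theorem~\ref{th:main} needs the ultrametric inequality.

\begin{theorem}\label{th:good}
For every $N\geq3$ there is a complete metric $d$ on $\baire$, with $\bar d\leq d\leq2\bar d$, such that the $\L(d)$-hierarchy on Borel sets is good and $(\pow(N),\subseteq)$ embeds into the degrees of clopen sets. In particular, this hierarchy is not very good.
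\end{theorem}

\begin{proof}
Let $V$ be the disjoint union of sets $V_1,\dots,V_N$, where $V_k$ has $k+1$ elements, and let $M=V\times\omega$. For distinct points of $M$ put
\[
e\bigl((v,n),(v',n')\bigr)=\begin{cases}2-\frac1k&\text{if $v\neq v'$ and both lie in $V_k$},\\2&\text{otherwise.}\end{cases}
\]
All these values lie in $[1,2]$, so $e$ is a metric. Let $d=d_e$.

For $S\subseteq\{1,\dots,N\}$, let $\lambda_S(v,n)=n$ if $v\in\bigcup_{k\in S}V_k$, and $\lambda_S(v,n)=0$ otherwise. If $S\subseteq T$, the identity witnesses $\lambda_S\preceq\lambda_T$. Conversely, let $h$ witness $\lambda_S\preceq\lambda_T$, and let $k\in S$. For $v\in V_k$, the function $\lambda_T$ is unbounded on $h(\{v\}\times\omega)$. So this set has infinite intersection with $\{\varphi(v)\}\times\omega$ for some $\varphi(v)\in\bigcup_{l\in T}V_l$.

For distinct $v,v'\in V_k$ we can pick distinct points in the two intersections, and their distance is at most $2-\frac1k$. Hence $\varphi$ maps $V_k$ injectively into a single $V_l$, with $l\in T$ and $2-\frac1l\leq2-\frac1k$. Injectivity gives $k\leq l$, and the inequality gives $l\leq k$. So $k\in T$. The embedding of $(\pow(N),\subseteq)$ now comes from Lemma~\ref{lem:label}, applied to a nontrivial clopen set.

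It remains to prove that the hierarchy is good. Let $\mathcal Q$ be the $\L(\bar d)$-hierarchy on Borel sets. It is very good, so it is a well-ordered sum of antichains of size at most $2$. The same is then true of its downward closed subsets under inclusion. For $a,b\in\pre{\omega}{\mathcal Q}$, write $a\sqsubseteq b$ if there is an injection $\iota\colon\omega\to\omega$ with $a_n\leq b_{\iota(n)}$ for all $n$.

We recall the standard argument that $\sqsubseteq$ is a well-quasi-order. Let $I(a)$ be the downward closed set of those $q\in\mathcal Q$ such that $q\leq a_n$ for infinitely many $n$. Since $\mathcal Q$ is a well-quasi-order, there are only finitely many $n$ with $a_n\notin I(a)$. Let $w(a)$ be the finite sequence of these terms. Suppose that $I(a)\subseteq I(b)$ and that $w(a)$ is dominated by a subsequence of $w(b)$. Then $a\sqsubseteq b$, because the remaining terms of $a$ can be sent one at a time to unused indices. So $\sqsubseteq$ is a well-quasi-order, by Higman's lemma \cite{Hi} and the closure of well-quasi-orders under finite products.

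To a Borel set $B$ and $v\in V$, associate the sequence $a^{B,v}$ of the degrees of the sets $B_{\lfloor(v,n)\rfloor}$, $n\in\omega$. If injections $\iota_v$ witness $a^{B,v}\sqsubseteq a^{C,v}$ for all $v\in V$, then $(v,n)\mapsto(v,\iota_v(n))$ preserves $e$, and $B\leq_{\L(d)}C$ by \eqref{eq:glue}. As $V$ is finite, $\leq_{\L(d)}$ is a well-quasi-order on the Borel sets.
\end{proof}

\section{Questions and open problems}

Theorem~\ref{th:universal} suggests a finer analysis of the third case of the trichotomy.

\begin{question}
For which ultrametric Polish spaces can every analytic preorder be embedded, in a Borel way, into nonexpansive reducibility on clopen sets?
\end{question}

By Theorem~\ref{th:main}, the nonexpansive hierarchy of an ultrametric Polish space cannot be bad without being very bad. In view of Theorem~\ref{th:good}, general metrics may behave differently.

\begin{question}
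Is there a compatible complete metric $d$ on $\baire$ whose $\L(d)$-hierarchy on Borel sets is well-founded and has an infinite antichain?
\end{question}

\end{document}
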